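\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\du}{\,\mathrm{d}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tr}{\tilde{r}}
\newcommand{\tz}{\tilde{z}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\txi}{\tilde{\xi}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness of vortex rings]{Uniqueness of steady vortex rings for a semilinear elliptic problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steady vortex rings of the three-dimensional Euler equations with a power vorticity function are the nontrivial solutions of
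\[
 -\dive\Bigl(\frac{\nabla\psi}{r}\Bigr)=\lambda r\Bigl(\psi-\frac W2r^2-k\Bigr)_+^p
\]
in a half-plane. We prove that there is exactly one, up to axial translations, as soon as $p+\lambda k^{p+1}/W^2$ exceeds an absolute constant. Nothing is assumed about the energy, the symmetry in $z$ or the shape of the core. For large exponents, uniqueness thus holds for every speed and every flux constant. For every $p>1$, the rings of de Valeriola and Van Schaftingen are the only solutions near the singular limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Statement of the problem}
The velocity $\mathbf v$ and the pressure $P$ of a steady ideal fluid satisfy
\[
 \dive\mathbf v=0,\qquad (\mathbf v\cdot\nabla)\mathbf v=-\nabla P .
\]
An axisymmetric flow without swirl has the form $\mathbf v=\curl(\Psi\mathbf e_\theta/r)$ in cylindrical coordinates. Its vorticity is $r\zeta\mathbf e_\theta$, where $r\zeta=-\dive(\nabla\Psi/r)$, and it is steady when $\zeta$ is a function of $\Psi$. For a ring that travels at the speed $W>0$ and has the flux constant $k\ge0$, one writes $\Psi=\psi-\frac W2r^2-k$. The choice $\zeta=\lambda\Psi_+^p$, with $\lambda>0$ and $p>1$, leads to
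\begin{equation}\label{P}\tag{$\mathcal P$}
 -\dive\Bigl(\frac{\nabla\psi}{r}\Bigr)=\lambda r\Bigl(\psi-\frac W2r^2-k\Bigr)_+^p
 \qquad\text{in }\R^2_+=\{(r,z):r>0\}.
\end{equation}

The existence of such flows is well understood. After Hill's explicit spherical vortex \cite{Hill}, Fraenkel constructed thin rings \cite{Fr}, and Norbury computed a family that joins the two \cite{No}. Variational methods give solutions far from these limits \cite{FB,Ni,FT,Ya}. De Valeriola and Van Schaftingen \cite{dVVS} took $\lambda=\varepsilon^{-2}$ and let $W$ and $k$ grow like $\log\frac1\varepsilon$. They showed that the least energy solutions of \eqref{P} then have a core of size $\varepsilon$ and converge to a circular filament of prescribed circulation.

Uniqueness is known only near the two ends of the family. When $\zeta$ is constant in the core, Amick and Fraenkel proved the uniqueness of Hill's vortex and of the nearby rings \cite{AF86,AF88}, and Cao, Qin, Yu, Zhan and Zou proved uniqueness among thin rings \cite{CQYZZ}. For the same vorticity function, Qin and Zhan recently removed the a priori assumptions and obtained uniqueness for small and for large $k$ \cite{QZ}. They leave the intermediate values of $k$ open. For \eqref{P}, the closest result is due to Cao, Lai, Qin, Zhan and Zou \cite{CLQZZ}. If $p\ge2$, two families with the same circulation and speed coincide for small $\varepsilon$, provided both are known to have a cross-section $O(\varepsilon)$ and to concentrate on a circle. Finally, Abe and Woo described the behaviour as $p\to\infty$ of energy maximizers, which solve \eqref{P} with $k=0$ \cite{AW}. To our knowledge, there is no vorticity function for which uniqueness has been proved over the whole range of the flux constant.

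\subsection{Uniqueness of vortex rings}
We call \emph{vortex ring} any nonzero classical solution of \eqref{P} such that $\psi/r^2$ is bounded and tends to $0$ at infinity. This includes all nontrivial weak solutions of finite energy (lemma~\ref{lemExist}). The \emph{core} is the set $A=\{\Psi>0\}$ and the \emph{circulation} is $\kappa=\int r\zeta\du r\du z$. Up to scaling, \eqref{P} depends only on $p$ and on
\[
 \Lambda=\lambda k^{p+1}/W^2\in[0,\infty).
\]

\begin{theorem}\label{thmUnique}
There is an absolute constant $C_0$ with the following property. If $p>1$, $\lambda>0$, $W>0$, $k\ge0$ and
\[
 p+\Lambda\ge C_0,
\]
then \eqref{P} has exactly one vortex ring, up to translations in $z$. In particular, if $p\ge C_0$, this holds for all $\lambda>0$, $W>0$ and $k\ge0$.
\end{theorem}

The shape and the speed of this ring can be described uniformly with respect to the exponent.

\begin{theorem}\label{thmShape}
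As $p+\Lambda\to\infty$, there are a point $a=(r_a,z_a)$ and a radius $\varrho=o(r_a)$ such that
\begin{gather*}
 B\bigl(a,(1-o(1))\varrho\bigr)\subset A\subset B\bigl(a,(1+o(1))\varrho\bigr),\\
 W=\frac{\kappa}{4\pi r_a}\Bigl(\log\frac{8r_a}{\varrho}+\frac{p-1}{4}+o(1)\Bigr),\qquad
 k=\frac{\kappa r_a}{8\pi}\Bigl(3\log\frac{8r_a}{\varrho}-\frac{p+31}{4}+o(1)\Bigr).
\end{gather*}
\end{theorem}

The formula for $W$ is the Kelvin--Hicks law with the core constant of \cite{Fr,Sa}. What is new is that it holds for every solution, uniformly in $p$.

These results sharpen the main theorem of \cite{dVVS} as follows.

\begin{theorem}\label{thmDesing}
Let $p>1$, $W_*>0$ and $\kappa_*>0$. For $\varepsilon\in(0,1)$, consider \eqref{P} with
\[
 \lambda=\frac1{\varepsilon^2},\qquad W=W_*\log\frac1\varepsilon,\qquad k=\frac{3\kappa_*^2}{32\pi^2W_*}\log\frac1\varepsilon .
\]
If $\varepsilon$ is small, there is exactly one vortex ring up to translations in $z$. If $p\ge C_0$, this is true for every $\varepsilon\in(0,1)$. As $\varepsilon\to0$, one has $\kappa\to\kappa_*$ and $r_a\to\kappa_*/(4\pi W_*)$, and $\varrho/\varepsilon$ has a positive finite limit.
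\end{theorem}

Theorem~\ref{thmUnique} also applies to \cite{AW}. All maximizers with Casimir exponent $1+1/p$ are shown there to solve \eqref{P} with $k=0$ and with the same $\lambda$ and $W$. For $p\ge C_0$, their orbitally stable set of maximizers therefore consists of the translates of a single ring.

One expects uniqueness for all $p$ and $\Lambda$. We do not prove this: the bounded region $p+\Lambda<C_0$ remains open. The constant $C_0$ comes from compactness arguments and is not explicit.

The main difficulty is to show that an arbitrary solution has only one concentration point. A priori there may be very many, and they may merge into a vortex sheet. Several coaxial rings can in fact travel together in other settings \cite{Bu}. For large $p$, moreover, the radius at which a ring is in equilibrium depends at leading order on the height of $\Psi$ in its core. We bound this height from both sides in terms of the position and of the stream function induced by the rest of the vorticity. We then use a Pohozaev identity with a steep weight, in which the interaction between different cores dominates the differences of height. The rescaling for large $p$ and the first upper bound on $\Psi$ follow ideas developed for the Lane--Emden equation \cite{AG,KS,DGIP}. The last step is a blow-up of the difference of two solutions, as in \cite{CQYZZ,CLQZZ}.

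Section~\ref{secApriori} contains a priori estimates, and section~\ref{secAsymptotics} the concentration on a single circle. The three theorems are proved in section~\ref{secUnique}.

\section{A priori estimates}\label{secApriori}

\subsection{Preliminaries}
We write $x=(r,z)$ and
\[
 q=\tfrac W2r^2+k,\qquad F=\frac{\zeta\Psi}{p+1},\qquad \mathrm d\nu=r\du r\du z,\qquad \mathrm d\Gamma=\zeta\du\nu,
\]
so that $\kappa=\Gamma(\R^2_+)$. A tilde denotes evaluation at a second point $\tx=(\tr,\tz)$. If $\psi$ solves \eqref{P}, then for $b,d>0$ the function $\psi(b\,\cdot)/d$ solves \eqref{P} with the parameters
\begin{equation}\label{eqScaling}
 (\lambda d^{p-1}b^4,\ Wb^2/d,\ k/d).
\end{equation}

As in \cite{Ni}, we view $v=\psi/r^2$ as a function on $\R^4\times\R$, where it solves $-\Delta v=\zeta$. The axis has zero capacity and is removable. For a vortex ring, the core lies in $\{v>W/2\}$ and is bounded, and $v$ is the Newtonian potential of $\zeta$. Equivalently,
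\[
 \psi(x)=\int G(x,\tx)\du\Gamma(\tx),\qquad G=\frac{\sqrt{r\tr}}{2\pi}\,g(s),\qquad s=\frac{\abs{x-\tx}^2}{r\tr},
\]
where $g(s)=\int_0^\pi(s+2-2\cos\theta)^{-1/2}\cos\theta\du\theta$. The functions $g$ and $-sg'$ are positive and of order $s^{-3/2}$ at infinity, and as $s\to0$ (see for example \cite{FS}),
\begin{equation}\label{eqg}
 g(s)=\tfrac12\log\tfrac{64}s-2+O(s\log\tfrac1s),\qquad sg'(s)=-\tfrac12+O(s\log\tfrac1s).
\end{equation}
It follows that
\begin{equation}\label{eqG}
\begin{gathered}
 G\le Cr\log\Bigl(2+\frac r{\abs{x-\tx}}\Bigr),\qquad G\le \frac{Cr^2\tr^2}{\abs{x-\tx}^3},\\
 \abs{\nabla_xG}\le C\Bigl(\frac1r+\frac1{\abs{x-\tx}}\Bigr)G,\qquad \sqrt{r\tr}\,s\abs{g'(s)}\le Cr .
\end{gathered}
\end{equation}
Solving the equation for vorticities that do not depend on $z$ gives
\begin{equation}\label{eqLine}
 \int_\R G(x,\tx)\du z=\int_\R G(x,\tx)\du \tz=\tfrac12\min(r,\tr)^2 .
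\end{equation}
If $s=2\cosh d-2$, then $g(s)$ is the Legendre function $Q_{1/2}(\cosh d)$, which by Heine's formula equals $\int_0^\infty(\cosh d+\sinh d\cosh t)^{-3/2}\du t$. The expression in parentheses does not exceed its derivative in $d$, so that
\begin{equation}\label{eqHeine}
 \sqrt{s(s+4)}\,\abs{g'(s)}\ge\tfrac32g(s).
\end{equation}
Finally, if $T\ge1$ and $\zeta\le e^T$ on $B(x,r/2)$, splitting the integral at $\abs{x-\tx}=re^{-T}$ shows that for every measurable set $E$,
\begin{equation}\label{eqPot0}
 \int_EG(x,\cdot)\du\Gamma\le CrT\,\Gamma(E)+Cr^4e^{-T/2}.
\end{equation}

\begin{lemma}\label{lemExist}
Every nontrivial weak solution of \eqref{P} in the completion of $C^\infty_c(\R^2_+)$ for the norm $(\int\abs{\nabla\psi}^2/r)^{1/2}$ is a vortex ring. Such a solution exists for all $p>1$, $\lambda>0$, $W>0$ and $k\ge0$.
\end{lemma}

\begin{proof}
Existence is proved in \cite[\S2.3.2]{dVVS} for $\lambda>1$, which is no restriction by \eqref{eqScaling}. By Hardy's inequality, the functions $u(\xi)=r^{-1/2}\psi(x+r\xi)$ are bounded in $H^1(B(0,\frac12))$, uniformly in $x$. They solve a uniformly elliptic equation whose right-hand side vanishes unless $u\ge cr^{3/2}$ and is at most $Cr^{(p+7)/2}u_+^p$. It is therefore at most $Cu_+^{(4p+7)/3}$, and $\abs\psi\le C\sqrt r$ by elliptic regularity. Hence $r$ and $\zeta$ are bounded on the core. Since $v\in D^{1,2}(\R^5)\subset L^{10/3}(\R^5)$, the core has finite measure in $\R^5$. Thus $v$ is the Newtonian potential of a function in $L^1\cap L^\infty$, so it is bounded and tends to $0$ at infinity.
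\end{proof}

We use the method of moving planes in its integral form \cite{CLO}.

\begin{lemma}\label{lemPlanes}
Let $n\ge2$ and let $u$ be the Newtonian potential of a nonzero function $0\le\omega\in C_c(\R^n)$. Assume that $\omega=\varphi(x_1,\dots,x_{n-1},u)$, where $\varphi$ is locally Lipschitz and nondecreasing in $u$. Then, for some $t$, $u$ and $\omega$ depend on $x_n$ as nonincreasing functions of $\abs{x_n-t}$.
\end{lemma}

\begin{proof}
Let $x^t$ be the reflection of $x$ in $\{x_n=t\}$ and let $w_t(x)=u(x)-u(x^t)$ for $x_n>t$. This is the integral of $\omega(\tx)-\omega(\tx^t)$ against the positive Green function of the half-space. Moreover $\omega(x)-\omega(x^t)\le Cw_t(x)_+$, and the left-hand side is nonpositive where $\omega=0$. Hence $w_t\le0$ whenever $\{w_t>0\}\cap\{\omega>0\}$ has small measure, uniformly for bounded $t$. Let $t_0$ be the least number such that $w_t\le0$ for all $t\ge t_0$; it is finite. If $\omega$ were not symmetric about $\{x_n=t_0\}$, then $w_{t_0}<0$ and the above measure would be small for $t$ near $t_0$. This contradicts the choice of $t_0$.
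\end{proof}

After a translation, \emph{every vortex ring is thus even in $z$ and nonincreasing in $\abs z$}, and we assume this from now on. Our main tool is the following Pohozaev identity, in which
\[
 h=Wr^2-\tfrac12\psi=\tfrac34Wr^2-\tfrac12(k+\Psi).
\]

\begin{lemma}\label{lemPoho}
Let $X=(r\alpha,X^z)$, where $\alpha$ and $X^z$ are of class $C^1$ on the closed half-plane. Then
\begin{equation}\label{eqPoho}
 \int\alpha h\du\Gamma-\int(\dive X+\alpha)F\du\nu=\iint N_X\du\Gamma\du\tilde\Gamma,
\end{equation}
where
\[
 N_X=\frac{\abs{g'(s)}}{4\pi\sqrt{r\tr}}\Bigl((\alpha+\ta)\abs{x-\tx}^2-2(X-\tilde X)\cdot(x-\tx)\Bigr).
\]
\end{lemma}

\begin{proof}
Since $\nabla F=\zeta\nabla\Psi$ and $F$ has bounded support,
\[
 -\int(\dive X+\alpha)F\du\nu=\frac12\iint(X\cdot\nabla_x+\tilde X\cdot\nabla_{\tx})G\du\Gamma\du\tilde\Gamma-W\int\alpha r^2\du\Gamma .
\]
Differentiating $\sqrt{r\tr}$ contributes $\frac12\int\alpha\psi\du\Gamma$, and differentiating $g(s)$ contributes $\iint N_X\du\Gamma\du\tilde\Gamma$.
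\end{proof}

The choice $X=(0,z)$ gives
\begin{equation}\label{eqVertical}
 \int F\du\nu=\iint\frac{\abs{g'(s)}(z-\tz)^2}{2\pi\sqrt{r\tr}}\du\Gamma\du\tilde\Gamma .
\end{equation}
For $X=\alpha x$ with $\alpha=(1+\abs x^2)^n$, the last factor of $N_X$ is $-(\alpha-\ta)(\abs x^2-\abs\tx^2)$. Therefore
\begin{equation}\label{eqIn}
 I_n=\int(1+\abs x^2)^n\Bigl(\zeta h-\Bigl(3+\frac{2n\abs x^2}{1+\abs x^2}\Bigr)F\Bigr)\du\nu
 \qquad\text{satisfies}\qquad I_0=0,\quad nI_n\le0 .
\end{equation}

\subsection{Normalization and rescaling}
For $\ell\ge p/3$, consider the parameters
\begin{equation}\label{eqNormal}
 \sigma=\frac p{2\ell}\in(0,\tfrac32],\qquad W=1,\qquad k=\frac32-\sigma,\qquad \lambda=\frac{e^{2\ell}}{2\ell\sigma^p}.
\end{equation}
The corresponding $\Lambda$ is continuous in $\ell$, vanishes for $\ell=p/3$ and tends to infinity with $\ell$. By \eqref{eqScaling}, every instance of \eqref{P} can thus be brought to the form \eqref{eqNormal}. If $\ell$ is bounded, then so is $p+\Lambda$. It is therefore enough to treat \eqref{eqNormal} for large $\ell$ and $1<p\le3\ell$, which we do from now on.

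The letters $c$ and $C$ denote positive absolute constants. The symbols $O$ and $o$ refer to $\ell\to\infty$ and are uniform in $p$, in the ring and in the points considered. A quantity is \emph{negligible} if it is $O(\exp(-c\ell^{1/4}))$. A \emph{sequence} means a sequence of rings with $\ell\to\infty$ and $p\to\bar p\in[1,\infty]$. An estimate is uniform as soon as it holds along a subsequence of every sequence.

With $\tau=k+\Psi=\psi-r^2/2$, the inequality $u\le e^{u-1}$ gives
\begin{equation}\label{eqSmall}
 \zeta\le e^{2\ell(1+\Psi-\sigma)}=e^{\ell(2\tau-1)};\qquad\text{in particular $\zeta\le e^{-\ell/2}$ where $\tau\le\tfrac14$.}
\end{equation}

To a point $a=(r_a,z_a)$ of the core we associate
\[
 M=\Psi(a),\quad \gamma=\frac Mp,\quad \epsilon=\Bigl(\frac{\gamma}{r_a^2\zeta(a)}\Bigr)^{1/2},\quad L=\log\frac{r_a}\epsilon,\quad U(\xi)=\frac{\Psi(a+\epsilon\xi)-M}\gamma .
\]
Let $f(U)=(1+U/p)_+^p$, let $H(U)=\frac{p+U}{p+1}f(U)$ be its primitive, and let $\hat r=1+e^{-L}\xi_1$. Then
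\begin{gather}
 -\Delta U+\frac{e^{-L}}{\hat r}\partial_1U=\hat r^2f(U),\qquad \mathrm d\Gamma=\frac\gamma{r_a}\hat rf(U)\du\xi,\qquad F\du\nu=\frac{\gamma^2}{r_a}\hat rH(U)\du\xi,\label{eqU}\\
 L=\ell+\frac{p-1}2\log\frac M\sigma+2\log r_a .\label{eqL}
\end{gather}
If $L\ge2$ and $U\le1$ on $B(0,2)$, Harnack's inequality and interior estimates bound $\nabla U$ on $B(0,1)$. Since $f(U)\ge1+U$, we then have
\begin{equation}\label{eqQuantum}
 \Gamma(B(a,\epsilon))\ge c\gamma/r_a .
\end{equation}

\subsection{Upper bound on the stream function}

\begin{lemma}\label{lemFirst}
One has $\int r^2(1+\abs x)^{-3}\du\Gamma+\int(1+\abs x)^{-4}\du\Gamma\le C$.
\end{lemma}

\begin{proof}
Let $\Psi$ attain its minimum $t$ over $\bar B((1,0),\frac12)$ at $x_0$. If $t\ge\sigma$, then $\zeta\ge e^{2\ell}t/(2\ell\sigma)$ on this ball, so that $ce^{2\ell}t/(\ell\sigma)\le\psi(x_0)\le Ct/\sigma$. This is absurd, and thus $\psi(x_0)\le C$. Since $G(x_0,x)\ge cr^2(1+\abs x)^{-3}$, the first integral is bounded. The inequality $I_{-3/2}\ge0$ now gives $\int(1+\abs x)^{-3}\tau\du\Gamma\le C$. We conclude because $\zeta\le4\tau\zeta+e^{-\ell/2}$ by \eqref{eqSmall}.
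\end{proof}

\begin{proposition}\label{propUpper}
One has $\Psi\le C\sigma(1+r^2)$ and $\Psi\le C+r^2$.
\end{proposition}

\begin{proof}
Let $\beta(r)=b_0+\min(b_1,1/\sigma)r^2$, where $b_0\ge b_1\ge1$ will be chosen below. We prove that $\Psi\le\sigma\beta$. Otherwise $\Psi/\beta$ attains its maximum at a point $a=(r_a,0)$ where $u=M/\sigma\ge\beta(r_a)$. The constants below do not depend on $b_0$ and $b_1$.

Suppose that $r_a\le\ell^{-2}$. On $B(a,r_a/2)$ we have $\Psi\le3M$, and hence $\zeta\le e^{C\ell(1+M)}$. We use \eqref{eqPot0} in $B(0,1)$ and the second bound of \eqref{eqG} outside. By lemma~\ref{lemFirst}, this yields $\psi(a)\le C(1+M)/\ell$. This is impossible, because $\psi(a)\ge M+k\ge\max(M,\frac32)$.

Thus $r_a\ge\ell^{-2}$, and $L\ge\frac\ell2+\frac{p-1}2\log u$ by \eqref{eqL}. The choice of $a$ gives $U\le Cpe^{-L}\le1$ on $B(0,2)$, so $\psi(a)\ge c\gamma L$ by \eqref{eqQuantum}. As $\gamma=u/(2\ell)$ and $\psi(a)=\sigma u+q(r_a)$, there is $C_1\ge1$ such that
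\[
 u\Bigl(1+\frac{p-1}\ell\log u\Bigr)\le C_1(\sigma u+1+r_a^2).
\]
Take $b_1=4C_1$. If $\sigma\le1/b_1$, then $u\le\frac43C_1(1+r_a^2)<\beta(r_a)$, a contradiction. If $\sigma>1/b_1$, then $(p-1)/\ell\ge\sigma$ and $\sigma u\ge1+r_a^2$. Hence $\log b_0\le\log u\le2C_1$, which is false for large $b_0$.
\end{proof}

It follows that
\begin{equation}\label{eqCrude}
 \psi\le C(1+r^2),\qquad F\le\frac C\ell(1+r^2)\zeta,\qquad h\ge\frac{r^2}4-C,\qquad \zeta\le(2+r)^{C\ell}.
\end{equation}
By \eqref{eqPot0}, we also have for every measurable set $E$
\begin{equation}\label{eqPot}
 \int_EG(x,\cdot)\du\Gamma\le C\ell\,r\log(2+r)\,\Gamma(E)+e^{-\ell}.
\end{equation}

\subsection{Localization of the vorticity}

\begin{proposition}\label{propLocal}
One has $c/\ell\le\kappa\le C$. There is an absolute constant $R$ such that, with $z_0=\ell^{-1/5}$ and $K=[\frac1{16},R]\times[-3z_0,3z_0]$, the integral $\int_{\R^2_+\setminus K}(1+r^2)\du\Gamma$ is negligible.
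\end{proposition}

\begin{proof}
\emph{Step 1: the axis.} Let $\alpha=(1+\abs x^2)^{-\sqrt\ell}$. By \eqref{eqIn} and \eqref{eqCrude},
\[
 \int\alpha\Bigl(\frac\tau2-\frac34r^2-C\ell^{-1/2}(1+r^2)\Bigr)\du\Gamma\le0 .
\]
In $B(0,\frac14)$, either the factor in parentheses is at least $\frac1{16}$, or $\zeta\le e^{-\ell/2}$. Outside this ball, the factor is at least $-C(1+r^2)$. By lemma~\ref{lemFirst}, we get $\int_{B(0,1/4)}\alpha\du\Gamma\le C(17/16)^{-\sqrt\ell}$, so $\Gamma(B(0,\frac18))$ is negligible.

If $(r,z)\in A$, then $\psi>r^2/2$ on $\{r\}\times[-\abs z,\abs z]$. By \eqref{eqLine}, this implies
\begin{equation}\label{eqHeightCore}
 2\abs z\le\kappa\qquad\text{on }A.
\end{equation}
Since $\zeta$ is nonincreasing in $\abs z$, the quantity $\Gamma(\{r\le\frac1{16}\})/(1+\kappa)$ is negligible.

\emph{Step 2: the circulation is bounded.} From $I_0=0$ and \eqref{eqCrude}, there is a constant $R_1$ such that
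\begin{equation}\label{eqMoment}
 \int(1+r^2)\du\Gamma\le C\,\Gamma(\{r\le R_1\}),\qquad\text{and hence}\qquad\int F\du\nu\le\frac{C\kappa}\ell .
\end{equation}
For $j\ge0$, let $\Gamma_j=\Gamma([\frac1{16},R_1]\times[j,j+1])$, which is nonincreasing in $j$. By \eqref{eqVertical},
\[
 \sum_{j\ge2}\Gamma_j^2\le\sum_{j\ge0}\Gamma_j\Gamma_{j+2}\le C\kappa/\ell .
\]
By \eqref{eqHeightCore}, at most $\kappa/2$ terms of the first sum are nonzero, so that $\sum_{j\ge2}\Gamma_j\le C\kappa\ell^{-1/2}$. Moreover $\Gamma_0+\Gamma_1\le C$ by lemma~\ref{lemFirst}. With step 1 and \eqref{eqMoment}, this gives $\kappa\le C+o(\kappa)$. Hence $\kappa\le C$, and $\abs z\le C$ on $A$.

\emph{Step 3: large radii.} The inequality $I_{\sqrt\ell}\le0$ gives $\int(1+\abs x^2)^{\sqrt\ell}(r^2-C)\du\Gamma\le0$. As $z$ is bounded on $A$, we obtain $\int(1+\abs x^2)^{\sqrt\ell}(1+r^2)\du\Gamma\le C^{\sqrt\ell}$. Thus $\int_{r\ge R}(1+r^2)\du\Gamma$ is negligible for a large constant $R$.

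\emph{Step 4: the vertical direction.} Let $\vartheta=\int_0^\infty\zeta(r,z_0)\,r\du r$. By monotonicity in $z$, the radii outside $[\frac1{16},R]$ contribute negligibly to $\vartheta$. For the other radii, we restrict \eqref{eqVertical} to $z\in[z_0/2,z_0]$ and $\tz\in[-z_0,-z_0/2]$. This gives $\vartheta\le C\ell^{-1/2}z_0^{-2}=o(1)$.

Write $\psi=\psi_1+\psi_2$, where $\psi_1$ is generated by $\min(\zeta(r,z),\zeta(r,z_0))$. Then $\psi_1$ is nonincreasing in $\abs z$, and $\psi_1\le\vartheta r^2/2$ by \eqref{eqLine}. The sources of $\psi_2$ are nonnegative and lie in $\{\abs\tz\le z_0\}$. Let $x\in A$ with $\frac1{16}\le r\le R$ and $z\ge2z_0$. Then $\psi_2(x)\ge c$, and the sources with $\tr\ge2R$ contribute negligibly to it. For $\abs\tz\le z_0$, \eqref{eqHeine} gives
\[
 -\partial_zG\ge\frac{3(z-\tz)}{(r+\tr)^2+(z-\tz)^2}\,G,
\]
so that $-\partial_z\Psi(x)\ge cz_0$. For these radii and $z\ge3z_0$, we therefore have $\Psi(r,z)\le\Psi(r,2z_0)-cz_0^2$ on $A$. Since $\Psi\le C\sigma$ there, $\zeta(r,z)\le\zeta(r,2z_0)\exp(-c\ell z_0^2)$. The integral of this bound over $A$ is negligible.

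\emph{Step 5: the lower bound.} If $\tau\le\frac14$ on $A$, then by \eqref{eqSmall} and \eqref{eqMoment},
\[
 v\le C\|\zeta\|_{L^\infty}^{3/5}\|\zeta\|_{L^1(\R^5)}^{2/5}<\tfrac12,
\]
and $A$ would be empty. Hence $\psi\ge\frac14(1+r^2)$ at some point, and $\kappa\ge c/\ell$ by \eqref{eqPot}.
\end{proof}

\section{Asymptotics of solutions}\label{secAsymptotics}

\subsection{Local structure of the vortex core}
We write $f_p$ and $H_p$ when the exponent matters, and we set $f_\infty=H_\infty=\exp$. For $p\in[1,\infty]$, let $U_p$ be the radial solution of $-\Delta U=f_p(U)$ in $\R^2$ with $U(0)=0$, and let $\mu_p=\frac1{2\pi}\int f_p(U_p)$. If $p<\infty$, then $f_p(U_p)$ has compact support. For $p=\infty$, $U_\infty=-2\log(1+\abs\xi^2/8)$ and $\mu_\infty=4$.

\begin{lemma}\label{lemProfile}
Let $p\in[1,\infty]$.
\begin{enumerate}
\item[(a)] One has $\mu_p^2=\frac2\pi\int H_p(U_p)$ and $\mu_p\ge\frac{2p}{p+1}$.
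\item[(b)] If $\bar\mu\ge\mu_p$ and $\bar\mu^2\le\mu_p^2+\frac{4p}{p+1}(\bar\mu-\mu_p)$, then $\bar\mu=\mu_p$.
\item[(c)] If $-\Delta V=f_p'(U_p)V$ in $\R^2$, $\abs V\le\log(2+\abs\xi)$, $V(0)=0$ and $\nabla V(0)=0$, then $V=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the radial variable $\rho$, the function $y=-\rho U_p'$ increases from $0$ to $\mu_p$ and satisfies $yy'=-\rho^2(H_p(U_p))'$. Integration by parts gives the identity in (a). Since $f_p(U_p)\le1$, we have $\rho^2\ge2y$. Hence $y'\ge-2(H_p(U_p))'$ and $\mu_p\ge2H_p(0)=\frac{2p}{p+1}$. In (b), $\bar\mu>\mu_p$ would give $\bar\mu+\mu_p\le\frac{4p}{p+1}\le2\mu_p$, which is absurd.

For (c), let $V_j(\rho)$ be a real Fourier coefficient of order $j$ of $V$. If it is not identically zero, it behaves at the origin like a nonzero multiple of $\rho^j$, which we may take positive. The conditions at $0$ exclude $j=0$ and $j=1$. The function $u=-U_p'>0$ solves the equation of order $1$, so that
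\[
 \bigl(\rho u^2(V_j/u)'\bigr)'=(j^2-1)V_ju/\rho .
\]
If $j\ge2$, then $V_j$ stays positive and $\rho u^2(V_j/u)'\ge c$ for $\rho\ge1$. As $u\sim\mu_p/\rho$, this gives $V_j\ge c\rho$ at infinity, a contradiction.
\end{proof}

The next identity concerns an isolated cluster of vorticity.

\begin{lemma}\label{lemCluster}
Let $x_0$ be within distance $1/\ell$ of $K$, let $r_0$ be its radial coordinate, let $B_\rho=B(x_0,\rho)$ and $\rho\le\ell^{-6}$. If $\mathfrak m=\Gamma(B_\rho)\ge\ell^{-4}$ and $\Gamma(B_{\ell^6\rho})\le(1+\eta)\mathfrak m$ with $0\le\eta\le1$, then
\[
 \Bigl|\int_{B_\rho}F\du\nu-\frac{r_0\mathfrak m^2}{8\pi}\Bigr|\le C(\eta+\ell^{-2})\mathfrak m^2+C\int_{B_{2\rho}\setminus B_\rho}F\du\nu .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eqPoho} to $X=\varphi\,(x-x_0)$, where $\varphi$ is a cut-off function that equals $1$ on $B_\rho$ and is supported in $B_{2\rho}$. Since $\alpha=O(\rho)$, the left-hand side is $-2\int_{B_\rho}F\du\nu+O(\rho\mathfrak m)$, up to the integral over the annulus. By \eqref{eqg} and \eqref{eqG}, $N_X=-\frac{r_0}{4\pi}+O(\rho)$ on $B_\rho\times B_\rho$, and $N_X=O(1)$ everywhere. Moreover $N_X=O(\ell^{-6})$ if one point lies outside $B_{\ell^6\rho}$, and $N_X=0$ if both lie outside $B_{2\rho}$. We conclude because $\kappa\le C$.
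\end{proof}

We now set
\[
 \delta=\exp(-\log^4\ell),\qquad \Phi(t)=\frac{2t}\sigma+2t\log\frac t\sigma .
\]
The function $\Phi$ gives the stream function that a concentrated core of height $t$ induces on itself.

\begin{proposition}\label{propBubble}
Let $x_0\in K$ and $\Gamma(B(x_0,2\delta))\ge\ell^{-3}$. There are $a\in A$ and $\rho\le\ell^{-80}$ such that, with $\mu=\frac1{2\pi}\int_{\abs\xi\le\rho/\epsilon}f(U)$ and $t=\mu M/4$:
\begin{enumerate}
\item[(a)] $\epsilon+\delta+\abs{a-x_0}\le C\ell^{-20}\rho$, $\ c\,\Gamma(B(x_0,2\delta))\le\gamma\le C/\ell$, and $\Psi\le M$ on $B(a,\rho)$;
\item[(b)] $f(U)\le f'(U)\le C(1+\abs\xi)^{-3}$ for $\abs\xi\le\rho/\epsilon$;
\item[(c)] along every sequence, $U\to U_{\bar p}$ in $C^1_{\mathrm{loc}}(\R^2)$ and $\mu\to\mu_{\bar p}$;
\item[(d)] $\mu=4+O(1/p)$, $\ t=M+O(1/\ell)$, and $\int_{B(a,\rho)}G(a,\cdot)\du\Gamma=\Phi(t)+O(1/\ell)$.
\end{enumerate}
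\end{proposition}

\begin{proof}
\emph{Step 1: choice of the point.} Write $B_\rho=B(x_0,\rho)$. The balls of radii $2\delta\ell^{60j}$, with $0\le j\le\log^2\ell$, have masses between $\ell^{-3}$ and $C$. One of these radii, say $\rho_0\le\ell^{-100}$, therefore satisfies
\begin{equation}\label{eqGap}
 \Gamma(B_{\ell^{60}\rho_0})\le(1+o(1))\mathfrak m,\qquad\text{where }\mathfrak m=\Gamma(B_{\rho_0}).
\end{equation}
Let $\rho_1=\ell^{40}\rho_0$ and let $a$ maximize $\zeta(x)(\rho_1-\abs{x-x_0})^2$ over $\bar B_{\rho_1}$. Then $\zeta\le4\zeta(a)$ on $B_{\rho_1/2}$, and $\zeta(a)(\rho_1-\abs{a-x_0})^2\ge c\mathfrak m\ell^{80}$. Since $\gamma\le C/\ell$, the distance from $a$ to $\partial B_{\rho_1}$ is at least $c\ell^{39}\epsilon$. Hence $U\le o(1)$ on bounded sets, and \eqref{eqQuantum} holds.

On $B_{\rho_1/2}$ we have $F\le4\gamma\zeta$, so lemma~\ref{lemCluster} gives $\mathfrak m\le C\gamma$. By \eqref{eqQuantum} and \eqref{eqGap}, $\gamma$ and $\mathfrak m$ are thus comparable, and $B(a,\epsilon)$ meets $B_{\rho_0}$. Since $\zeta(a)\ge c\mathfrak m/\rho_0^2$, we obtain
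\begin{equation}\label{eqNear}
 \epsilon+\abs{a-x_0}\le C\rho_0 .
\end{equation}
The choice of $a$ now shows that $\zeta\le(1+o(1))\zeta(a)$ on $B_{2\ell^{30}\rho_0}$. We replace $a$ by a maximum point of $\Psi$ in $\bar B_{\ell^{30}\rho_0}$. This changes $\gamma$ and $\epsilon$ by factors $1+o(1)$, and \eqref{eqQuantum} still applies, so \eqref{eqNear} remains true. Then (a) holds with $\rho=\ell^{20}\rho_0$.

\emph{Step 2: the limit.} Let $D$ be the ball $B_{\ell^{30}\rho_0}$ in the variable $\xi$. On $D$ we have $U\le0$, and $\int_Df(U)\le C$. By \eqref{eqG}, the stream function of the sources outside $B_{\ell^{30}\rho_0}$ oscillates by $O(\ell^{-10})=o(\gamma)$ on $B(a,\rho)$, and so does $q$. Using \eqref{eqg} for the other sources, we get
\begin{equation}\label{eqRep}
 U(\xi)=\frac1{2\pi}\int_D\log\frac{\abs\txi}{\abs{\xi-\txi}}\,f(U(\txi))\du\txi+o(1)\qquad\text{for }\abs\xi\le\rho/\epsilon .
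\end{equation}
Fix $T>0$, and let $\mu'$ and $\mu''$ be the integrals of $f(U)/(2\pi)$ over $B(0,T)$ and over $D\setminus B(0,T)$. Since $f(U)\le1$ and $\log\frac{\abs\txi}{\abs{\xi-\txi}}\le\log(1+\abs\xi)+\log_+\frac1{\abs{\xi-\txi}}$, we deduce that
\begin{equation}\label{eqLog}
 U(\xi)\le-(\mu'-\mu'')\log(1+\abs\xi)+C_T\qquad\text{for }\abs\xi\le\rho/\epsilon .
\end{equation}

By \eqref{eqU} and Harnack's inequality, a subsequence converges in $C^1_{\mathrm{loc}}$ to a solution $\bar U\le\bar U(0)=0$ of $-\Delta\bar U=f_{\bar p}(\bar U)$ with integrable right-hand side. For $\bar p=\infty$, the solutions of $-\Delta\bar U=e^{\bar U}$ with $\int e^{\bar U}<\infty$ are the translates and rescalings of $U_\infty$ \cite{CL}, so $\bar U=U_\infty$. For $\bar p<\infty$, we pass to the limit in \eqref{eqRep}, whose kernel tends to $0$ as $\abs\txi\to\infty$. Then $\bar U$ satisfies \eqref{eqLog} as well, so $f_{\bar p}(\bar U)$ has compact support. Lemma~\ref{lemPlanes}, applied in every direction, gives $\bar U=U_{\bar p}$.

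\emph{Step 3: no mass is left.} Let $\bar\mu\ge\mu_{\bar p}$ be the limit of $\frac1{2\pi}\int_Df(U)$ along a further subsequence. By lemma~\ref{lemCluster} and \eqref{eqGap}, $\bar\mu^2=\lim\frac2\pi\int_DH(U)$. Since $H(U)\le\frac p{p+1}f(U)$ on $D$, lemma~\ref{lemProfile} yields $\bar\mu=\mu_{\bar p}$. This proves (c), and $\mu'-\mu''$ in \eqref{eqLog} can be made arbitrarily close to $\mu_{\bar p}$. If $\bar p<\infty$, it follows that $f'(U)=0$ for $C\le\abs\xi\le\rho/\epsilon$. If $\bar p=\infty$, we use $f'(U)\le e^{(1-1/p)U}$ and $\mu_\infty=4$. In both cases (b) follows.

\emph{Step 4: proof of} (d). Since $\abs U\le\log(1/f(U))$ in the core, (b) gives
\begin{equation}\label{eqEntropy}
 \int_{\abs\xi\le\rho/\epsilon}\abs Uf(U)\le C .
\end{equation}
By (b), lemma~\ref{lemCluster} applies to $B(a,\ell^3\epsilon)$ with $\eta=O(\ell^{-3})$. It gives
\[
 \mu^2=\frac2\pi\int_{\abs\xi\le\rho/\epsilon}H(U)+O(\ell^{-2})=\frac{4p\mu+O(1)}{p+1}.
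\]
As $\mu\ge c$, we obtain $\mu=4+O(1/p)$, and hence $t-M=O(\gamma)$ and $p\log(t/M)=O(1)$. By \eqref{eqg} and (b), the integral in (d) equals $\gamma\mu L+O(\gamma)$. We conclude with \eqref{eqL}, because $\gamma\mu=2t/(\ell\sigma)$ and $\gamma\abs{\log(M/\sigma)}\le C/\ell$.
\end{proof}

\subsection{Height of the stream function}
For $x\in K$, let
\[
 \psi_\delta(x)=\int_{K\setminus B(x,\delta)}G(x,\cdot)\du\Gamma .
\]
By \eqref{eqPot}, the vorticity outside $K$ contributes negligibly to $\psi$ on $K$. Note also that
\[
 \Phi(\sigma)-\sigma=2-\sigma=q(1).
\]

\begin{lemma}\label{lemHeight}
On $K$ one has $\Psi\le\sigma+\frac14(r^2-1)_++C/\ell$. Moreover, for a suitable constant $C$, the function
\[
 \mathcal E=\Bigl(\sigma-\Psi-\tfrac12(1-r^2)_+-\psi_\delta-C\ell^{-3/4}\Bigr)_+
\]
satisfies, for every $x_0\in K$ and up to a negligible term,
\begin{equation}\label{eqExcess}
 \int_{K\cap B(x_0,\delta)}\mathcal E\du\Gamma\le\frac C\ell\,\Gamma(B(x_0,4\delta)).
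\end{equation}
\end{lemma}

\begin{proof}
Let $x_0\in K$ with $\Psi(x_0)\ge\sigma$, and suppose that $\Gamma(B(x_0,2\delta))<\ell^{-3}$. By \eqref{eqPot} and \eqref{eqG}, $\Psi$ then oscillates by $O(\ell^{-2})$ on $B(x_0,\ell^{-2}\delta)$. Hence $\zeta\ge ce^{2\ell}/\ell$ on this ball, which is incompatible with $\kappa\le C$. Proposition~\ref{propBubble} thus applies. It gives $\Psi(x_0)\le M$ and
\[
 \Phi(t)\le\psi(a)+C/\ell\le t+q(r_a)+C/\ell .
\]
The function $\Phi$ is convex and $\Phi'(\sigma)\ge3$. If $t\ge\sigma$, it follows that $2(t-\sigma)\le\frac12(r_a^2-1)+C/\ell$. This proves the upper bound.

For \eqref{eqExcess}, suppose first that proposition~\ref{propBubble} applies at $x_0$ and that $\epsilon\le\delta$ and $\abs{a-x_0}\le3\delta$. Let $x\in K\cap B(x_0,\delta)$. By \eqref{eqG}, the sources outside $B(a,\rho)$ contribute at most $\psi_\delta(x)+C/\ell$ to $\psi(a)$, so that
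\[
 t+q(r)\le\Phi(t)+\psi_\delta(x)+C/\ell .
\]
Since $\zeta(a)\ge1$, we have $t\ge\sigma-1-C/\ell$ by \eqref{eqSmall}. If $t\le\sigma$, this implies
\[
 \Phi(t)\le\frac t\sigma\bigl(2-2(\sigma-t)\bigr)\le2-2(\sigma-t)+C/\ell .
\]
Whatever the value of $t$, we conclude that $\sigma-M\le\frac12(1-r^2)_++\psi_\delta(x)+C/\ell$. Therefore $\mathcal E\le M-\Psi=\gamma\abs U$, and \eqref{eqExcess} follows from \eqref{eqEntropy} and \eqref{eqQuantum}.

In all other cases, either $\Gamma(B(x_0,2\delta))<\ell^{-3}$, or $\zeta\le C/(\ell\delta^2)$ on $B(x_0,2\delta)$ by proposition~\ref{propBubble}(b). Either way, $\psi\le\psi_\delta+C\ell^{-3/4}$ on $K\cap B(x_0,\delta)$, that is,
\[
 2-(\sigma-\Psi)\le\tfrac12(1-r^2)+\psi_\delta+C\ell^{-3/4}.
\]
Hence $\mathcal E=0$ where $\sigma-\Psi\le1+\ell^{-3/4}$. In the rest of the core, $\mathcal E\le\frac32$ and $\zeta$ is negligible by \eqref{eqSmall}.
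\end{proof}

\subsection{Concentration on a single circle}

\begin{proposition}\label{propVirial}
One has $\kappa\le C/\ell$, $\ \Gamma(\{\abs{r-1}>\ell^{-1/4}\})=o(\kappa)$, and
\[
 \frac{\kappa^2}{8\pi}\le\int_KF\du\nu+o(\kappa^2).
\]
\end{proposition}

\begin{proof}
Let $m=\log^5\ell$ and $\alpha=r^{-m}$. We apply \eqref{eqPoho} to the field
\[
 X=\bigl(\alpha r,(1-m)\alpha z\bigr)-x,
\]
multiplied by a fixed cut-off function that equals $1$ near $K$ and has compact support in $\R^2_+$. The Lipschitz constant of the field is at most $e^{Cm}$, so all terms that involve a point outside $K$ are negligible. In this proof, integrals are taken over $K$. Up to a negligible term,
\begin{equation}\label{eqMain}
 \mathcal I+\int(1-\alpha)h\du\Gamma=\int\bigl(2m+(2m-3)(\alpha-1)\bigr)F\du\nu,\qquad \mathcal I=\iint N_X\du\Gamma\du\tilde\Gamma .
\end{equation}

\emph{Step 1: the kernel.} On $K\times K$, the last factor of $N_X$ equals
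\[
 \abs{\alpha-\ta}\abs{r^2-\tr^2}+m(\alpha+\ta)(z-\tz)^2+(m-1)(\alpha-\ta)(z^2-\tz^2).
\]
Let $T=\abs{\alpha-\ta}/(\alpha+\ta)=\tanh(\frac m2\abs{\log(r/\tr)})$. Since $T^2\le CmT\abs{r-\tr}$, the third term is at most $Cmz_0=o(1)$ times the sum of the first two. Hence
\[
 N_X=(1+o(1))\,\frac{\abs{g'(s)}(\alpha+\ta)}{4\pi\sqrt{r\tr}}\Bigl(T\abs{r^2-\tr^2}+m(z-\tz)^2\Bigr).
\]
In particular $N_X\ge c(\alpha+\ta)\min(m,\abs{x-\tx}^{-1})$, and
\begin{equation}\label{eqKernelNear}
 N_X=(1+o(1))\frac m{4\pi}\qquad\text{if }\abs{r-1}\le\ell^{-1/4}\text{ and }\abs{\tr-1}\le\ell^{-1/4}.
\end{equation}
We claim that $N_X\ge\frac12(\alpha+\ta)G$ when $\abs{x-\tx}\ge\delta$. If $\abs{x-\tx}\le m^{-1/2}$, this follows from the lower bound above, because $G\le C\log(1/\abs{x-\tx})$ and $\log(1/\delta)=o(m)$. If $\abs{x-\tx}\ge m^{-1/2}$, then $\abs{z-\tz}=o(\abs{r-\tr})$, so that $T=1-o(1)$ and $\abs{r^2-\tr^2}=(1+o(1))\,r\tr\sqrt{s(s+4)}$. The claim then follows from \eqref{eqHeine}. It implies that
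\begin{equation}\label{eqDominate}
 \int\alpha\psi_\delta\du\Gamma\le\mathcal I .
\end{equation}

\emph{Step 2: the external term.} We have $h=\frac34(r^2-1)+\frac12(\sigma-\Psi)$. By lemma~\ref{lemHeight},
\[
 h\ge\tfrac12(r^2-1)-\frac C\ell\quad\text{for }r\ge1,\qquad h\le-\tfrac12(1-r^2)+\tfrac12\psi_\delta+\tfrac12\mathcal E+C\ell^{-3/4}\quad\text{for }r\le1 .
\]
The weight $\abs{\alpha-1}+1/\ell$ varies by at most a factor $2$ on balls of radius $4\delta$. Summing \eqref{eqExcess} over a covering of $K$ with bounded overlap thus gives
\[
 \int\abs{\alpha-1}\mathcal E\du\Gamma\le\frac C\ell\int\Bigl(\abs{\alpha-1}+\frac1\ell\Bigr)\du\Gamma ,
\]
where negligible terms have been absorbed thanks to $\kappa\ge c/\ell$. For $0<\eta\le1/m$, distinguishing whether $\abs{r^2-1}\ge\eta$ or not, we have
\begin{equation}\label{eqSplit}
 \int\abs{\alpha-1}\du\Gamma\le\frac{\mathcal V}\eta+Cm\eta\kappa,\qquad\text{where }\mathcal V=\int\abs{\alpha-1}\abs{r^2-1}\du\Gamma .
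\end{equation}
We insert these bounds in \eqref{eqMain}. We use $F\le C\zeta/\ell$, and \eqref{eqSplit} with $\eta$ a large multiple of $\ell^{-3/4}$. This yields
\begin{equation}\label{eqKey}
 \mathcal I+\tfrac14\mathcal V\le\tfrac12\int(\alpha-1)_+\psi_\delta\du\Gamma+2m\int F\du\nu+Cm\ell^{-3/2}\kappa .
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eqDominate} and \eqref{eqKey}, $\mathcal I+\mathcal V\le Cm\kappa/\ell$. Since $\abs{\alpha-1}\abs{r^2-1}\ge c\ell^{-1/2}$ when $\abs{r-1}>\ell^{-1/4}$, these radii carry a mass $o(\kappa)$. By \eqref{eqKernelNear},
\[
 \mathcal I\ge(1-o(1))\frac{m\kappa^2}{4\pi},
\]
and therefore $\kappa\le C/\ell$. Finally $\psi_\delta\le C\kappa\log(1/\delta)\le m\kappa$, and \eqref{eqSplit} with $\eta=\ell^{-1/4}$ gives $\int\abs{\alpha-1}\du\Gamma\le Cm\ell^{-1/4}\kappa$. The first and last terms on the right-hand side of \eqref{eqKey} are thus $o(m\kappa^2)$. We conclude by dividing \eqref{eqKey} by $2m$.
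\end{proof}

\begin{proposition}\label{propSingle}
There is a maximum point $a$ of $\Psi$ such that
\[
 r_a=1+o(1),\qquad L=(1+o(1))\ell,\qquad \frac c\ell\le\gamma\le\frac C\ell,\qquad A\subset B(a,e^{-\ell/5}).
\]
Moreover, \textup{(c)} of proposition~\ref{propBubble} holds, and \textup{(b)} holds on the whole rescaled half-plane.
\end{proposition}

\begin{proof}
Let $x_0$ maximize $\Psi$ on $K$. Then $\psi(x_0)\ge c$, whereas $\psi_\delta=o(1)$. By \eqref{eqPot}, $\Gamma(B(x_0,\delta))\ge c/\ell$. Proposition~\ref{propBubble} therefore gives a point $a$ such that $\Psi\le M$ on $K$ and $\gamma\ge c/\ell$. The ball $B(a,\rho)$ carries a fixed fraction of $\kappa$, so $r_a=1+o(1)$.

Along a sequence, let $\bar\mu=\lim\kappa/(2\pi\gamma)\ge\mu_{\bar p}$. On $K$ we have $F\le\frac p{p+1}\gamma\zeta$. Dividing the inequality of proposition~\ref{propVirial} by $\pi\gamma^2/2$, we thus obtain the hypothesis of lemma~\ref{lemProfile}(b). Hence $\bar\mu=\mu_{\bar p}$, that is,
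\begin{equation}\label{eqRest}
 \Gamma(\R^2_+\setminus B(a,\rho))=o(1/\ell).
\end{equation}
By \eqref{eqPot} and proposition~\ref{propBubble}(d), $\Phi(t)=t+q(1)+o(1)$. With $u=t/\sigma$, this reads
\[
 (2-\sigma)(u-1)+2\sigma u\log u=o(1).
\]
Both terms have the sign of $u-1$, and $2-\sigma\ge\frac12$. Thus $u=1+o(1)$. It follows that $\kappa=(4\pi+o(1))/\ell$ and, by \eqref{eqL}, that $L=(1+o(1))\ell$.

By \eqref{eqRest} and proposition~\ref{propBubble}(b), the mass outside $B(a,e^{-\ell/2})$ is $o(1/\ell)$. By \eqref{eqPot}, \eqref{eqg} and \eqref{eqG}, we then have $\psi\le\frac25+o(1)$ for $e^{-\ell/5}\le\abs{x-a}\le\frac1{20}$, and $\psi=o(1+r^2)$ for $\abs{x-a}\ge\frac1{20}$. Since $\psi>r^2/2$ on $A$, the points of $A\setminus B(a,e^{-\ell/5})$ satisfy $r=o(1)$ and $\tau=o(1)$. On this bounded set, $\zeta\le e^{-\ell/2}$ by \eqref{eqSmall}. The Newtonian potential $v$ is therefore at most $Ce^{-\ell/2}+C\kappa<\frac12$ on it, so the set is empty. As $\rho\ge\delta$, the ball $B(a,\rho)$ contains the core, which proves the remaining statements.
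\end{proof}

\section{Uniqueness and asymptotics of vortex rings}\label{secUnique}

\subsection{Uniqueness}

\begin{proof}[Proof of theorem~\ref{thmUnique}]
Existence is given by lemma~\ref{lemExist}. Consider two rings with the same parameters \eqref{eqNormal}, where $\ell$ is large. We rescale each of them at the point given by proposition~\ref{propSingle}. For any quantity $Y$, we write $[Y]$ for its value for the first ring minus its value for the second.

Both rescaled cores lie in $D=B(0,e^{5\ell/6})$. On $D$ we have $\abs{\hat r-1}\le e^{-\ell/7}$ for all $L$ between the two values. Let
\[
 V=[U],\qquad N=\sup_D\frac{\abs{V(\xi)}}{\log(2+\abs\xi)} .
\]
Since $f$ and $H$ are convex, proposition~\ref{propSingle} gives
\begin{equation}\label{eqDiff}
 \abs{[f(U)]}+\abs{[H(U)]}\le C(1+\abs\xi)^{-3}\abs V\le CN(1+\abs\xi)^{-5/2}.
\end{equation}

\emph{Step 1: the parameters.} Let $\phi(\xi)=\psi(a+\epsilon\xi)/\gamma$ and $w=r_a^2/\gamma$, so that $c\ell\le w\le C\ell$. By \eqref{eqg},
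\begin{equation}\label{eqPhi}
 \phi(\xi)=\int_D\Bigl(\frac1{2\pi}\Bigl(L+\log\frac8{\abs{\xi-\txi}}-2\Bigr)+\mathcal R_L(\xi,\txi)\Bigr)f(U(\txi))\du\txi ,
\end{equation}
where $\mathcal R_L$ depends on the ring only through $L$ and satisfies, on $D\times D$,
\[
 \abs{\mathcal R_L}+\abs{\partial_L\mathcal R_L}\le Ce^{-\ell/8}\Bigl(1+\log_+\frac1{\abs{\xi-\txi}}\Bigr).
\]
The definition of $U$ and the identity $I_0=0$ read
\begin{equation}\label{eqParameters}
 p+U=\phi-\frac w2\hat r^2-\frac k\gamma,\qquad w\int\hat r^3f(U)=\frac12\int\hat r\phi f(U)+3\int\hat rH(U).
\end{equation}
Let $\mu=\frac1{2\pi}\int f(U)$ for the first ring, so that $c\le\mu\le C$. By \eqref{eqDiff} and \eqref{eqPhi}, we have on $D$ both $\phi=O(\ell)$ and $[\phi]=\mu[L]+O(\ell N+e^{-\ell/8}\abs{[L]})$. The second relation of \eqref{eqParameters}, and then the first one at $\xi=0$, give
\begin{equation}\label{eqwk}
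 [w]=\frac\mu2[L]+O\bigl(\ell N+e^{-\ell/9}\abs{[L]}\bigr),\qquad \Bigl[\frac k\gamma\Bigr]=\frac{3\mu}4[L]+O\bigl(\ell N+e^{-\ell/9}\abs{[L]}\bigr).
\end{equation}
Since $U=\phi-\phi(0)-\frac w2(\hat r^2-1)$, we also have on $D$
\begin{equation}\label{eqV}
 V(\xi)=\frac1{2\pi}\int_D\log\frac{\abs\txi}{\abs{\xi-\txi}}\,[f(U)](\txi)\du\txi+O\bigl(e^{-\ell/9}(N+\abs{[L]})\bigr).
\end{equation}

\emph{Step 2: the profiles.} We claim that
\begin{equation}\label{eqClaim}
 N\le e^{-\ell/10}\abs{[L]} .
\end{equation}
Suppose that this fails along a sequence. Then $N>0$, the error in \eqref{eqV} is $o(N)$, and $[e^{-L}]=o(N)$. We subtract the two equations \eqref{eqU}. The quotient $[f(U)]/V$, defined as $f'(U)$ where $V=0$, is bounded and tends almost everywhere to $f'_{\bar p}(U_{\bar p})$. By elliptic estimates, a subsequence of $V/N$ converges in $C^1_{\mathrm{loc}}$ to a solution $\bar V$ of
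\[
 -\Delta\bar V=f'_{\bar p}(U_{\bar p})\bar V,\qquad \abs{\bar V}\le\log(2+\abs\xi).
\]
Both functions $U$ vanish at $0$ together with their gradients, and hence so does $\bar V$. By lemma~\ref{lemProfile}(c), $\bar V=0$. Then \eqref{eqDiff} improves to $\abs{[f(U)]}\le o(N)(1+\abs\xi)^{-9/4}$, and \eqref{eqV} gives $N=o(N)$. This contradiction proves \eqref{eqClaim}.

\emph{Step 3: conclusion.} The definition of $\epsilon$ can be written as
\begin{equation}\label{eqClosure}
 e^{2L}=\lambda p^pw^2\gamma^{p+1}.
\end{equation}
Suppose that $[L]>0$. By \eqref{eqwk} and \eqref{eqClaim}, $[k/\gamma]>0$. This is already absurd if $k=0$, and otherwise it gives $[\log\gamma]<0$. Moreover $[\log w]=O([L]/\ell)$. Taking logarithms in \eqref{eqClosure}, we find $2[L]\le C[L]/\ell$, a contradiction.

By symmetry, $[L]=0$. Then $V=0$ by \eqref{eqClaim}, $[w]=0$ by \eqref{eqwk}, and $[\gamma]=0$ by \eqref{eqClosure}. Hence $[r_a]=[\epsilon]=0$. The two vorticities, and therefore the two rings, differ by a translation in $z$.
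\end{proof}

\subsection{Shape and speed}

\begin{proof}[Proof of theorem~\ref{thmShape}]
The statement is invariant under scaling, so we assume \eqref{eqNormal} and take $a$ from proposition~\ref{propSingle}. On $A$ we have $r=r_a+O(e^{-\ell/5})$. Lemma~\ref{lemCluster} with $\eta=0$ gives $\int F\du\nu=(1+O(\ell^{-2}))\,r_a\kappa^2/(8\pi)$. As $p\le3\ell$, the identity $I_0=0$ becomes
\begin{equation}\label{eqBalance}
 \frac32Wr_a^2=k+(p+7)\frac{\kappa r_a}{8\pi}+o(\kappa).
\end{equation}

Let $x=a+\epsilon\xi\in\partial A$, so that $U(\xi)=-p$. We claim that
\[
 \int\log\frac{\abs\xi}{\abs{\xi-\txi}}\,f(U(\txi))\du\txi=o(1).
\]
If $\bar p<\infty$, then $\xi$ approaches the boundary of the support of the radial function $f_{\bar p}(U_{\bar p})$, and the claim follows from Newton's theorem. If $\bar p=\infty$, then $\abs\xi\to\infty$, and it follows from $f(U)\le C(1+\abs\txi)^{-3}$. By \eqref{eqg} and $\psi(x)=q(r)$, we obtain
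\[
 \frac W2r_a^2+k=\frac{\kappa r_a}{2\pi}\Bigl(\log\frac{8r_a}{\abs{x-a}}-2+o(1)\Bigr).
\]
Define $\varrho$ by $\frac W2r_a^2+k=\frac{\kappa r_a}{2\pi}(\log\frac{8r_a}\varrho-2)$. Then $\abs{x-a}=(1+o(1))\varrho$ on $\partial A$. Since $A$ is bounded and contains $a$, the inclusions follow, and $\varrho=o(r_a)$. Solving the definition of $\varrho$ together with \eqref{eqBalance} for $W$ and $k$ gives the two formulas.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmDesing}]
Here $\Lambda$ is a positive multiple of $\varepsilon^{-2}(\log\frac1\varepsilon)^{p-1}$ and tends to infinity as $\varepsilon\to0$. The uniqueness statements thus follow from theorem~\ref{thmUnique}. Since $p$ is fixed, theorem~\ref{thmShape} gives $k/(Wr_a^2)\to\frac32$, that is, $r_a\to\kappa_*/(4\pi W_*)$.

By proposition~\ref{propSingle}, $\kappa r_a/\gamma\to2\pi\mu_p$, and $\varrho/\epsilon$ tends to the radius of the support of $f_p(U_p)$. Both quotients are invariant under scaling. As $\epsilon^{-2}=\varepsilon^{-2}r_a^2p^p\gamma^{p-1}$, the quantity $\varrho\,\kappa^{(p-1)/2}/\varepsilon$ has a positive finite limit. The formula for $W$ now reads
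\[
 \kappa_*\log\frac1\varepsilon=(1+o(1))\,\kappa\Bigl(\log\frac1\varepsilon+\frac{p-1}2\log\kappa+O(1)\Bigr).
\]
This forces $\kappa$ to stay between two positive constants, and then $\kappa\to\kappa_*$. Hence $\varrho/\varepsilon$ converges.
\end{proof}

\end{document}
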